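\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sm}{\setminus}
\newcommand{\dom}{\Rightarrow}

\begin{document}

\title{Hamilton cycles in $k$-quasi-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A digraph is $k$-quasi-transitive if the ends of every directed path of length $k$ are adjacent. We show that for each $k\ge4$ there is a constant $C$ such that every strongly connected $k$-quasi-transitive digraph with a Hamilton path is
\begin{itemize}
\item[(i)] semicomplete or semicomplete bipartite; or
\item[(ii)] a blow-up of a digraph on at most $C$ vertices.
\end{itemize}
We deduce that, for fixed $k$, the Hamilton cycle and Hamilton path problems for $k$-quasi-transitive digraphs on $n$ vertices can be solved in time $O(n^{5/2})$. This settles the complexity of Hamiltonicity in these classes. Earlier results covered $k\le3$ and digraphs of large diameter.
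\end{abstract}
\maketitle

\section{Introduction}

Since Hamiltonicity of digraphs is NP-complete, much effort has gone into finding classes of digraphs in which it can be understood completely. The model for all such results is Camion's theorem~\cite{Camion} that every strongly connected semicomplete digraph is Hamiltonian. Gutin~\cite{Gutin84} and H\"aggkvist and Manoussakis~\cite{HM} found the bipartite analogue: a semicomplete bipartite digraph is Hamiltonian if and only if it is strongly connected and has a $1$-factor. Many generalizations are described in the monograph of Bang-Jensen and Gutin~\cite{BG}.

One way to generalize these classes is to insist on adjacency only for vertices which are joined by a path of a given length. A digraph is \emph{$k$-quasi-transitive} if the ends of every directed path of length $k$ are adjacent. Semicomplete digraphs have this property for all $k$, and semicomplete bipartite digraphs have it for all odd $k$.

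The case $k=2$ is that of quasi-transitive digraphs. Bang-Jensen and Huang~\cite{BH} determined their structure, and Gutin~\cite{Gutin94} gave polynomial algorithms for finding Hamilton cycles and paths in them. The case $k=3$ was introduced by Bang-Jensen~\cite{BJ}. Here Galeana-S\'anchez, Goldfeder and Urrutia~\cite{GGU} classified the strongly connected digraphs, and it follows that such a digraph is Hamiltonian exactly when it has a $1$-factor. The general definition is due to Hern\'andez-Cruz and Galeana-S\'anchez~\cite{HG}. No classification has been found for any $k\ge4$, and the following problem has remained open (see the survey~\cite{survey}).

\begin{problem}\label{problem}
For fixed $k\ge4$, determine the complexity of deciding whether a $k$-quasi-transitive digraph is Hamiltonian.
\end{problem}

Progress has come under additional assumptions. Wang and Zhang~\cite{WZ} proved that if $k\ge4$ is even, then every strongly connected $k$-quasi-transitive digraph of diameter at least $k+2$ has a Hamilton path. Wang~\cite{Wang} studied Hamilton cycles in the same setting. Very recently, Zhang and Cheng~\cite{ZC} characterized Hamiltonicity in terms of $1$-factors when the diameter is large. In another direction, Hern\'andez-Cruz and Montellano-Ballesteros~\cite{HMB} described the strongly connected digraphs with a cycle of length at least $k$ in the much smaller class of $k$-transitive digraphs. (In these, the first vertex of every path of length $k$ sends an edge to the last.)

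We solve Problem~\ref{problem}, together with its analogue for paths.

\begin{theorem}\label{algorithm}
For every fixed $k\ge4$ there is an algorithm which, given a $k$-quasi-transitive digraph on $n$ vertices, decides in time $O(n^{5/2})$ whether it has a Hamilton cycle and whether it has a Hamilton path.
\end{theorem}

It is necessary to fix $k$, as every digraph on $n$ vertices is $n$-quasi-transitive. Behind Theorem~\ref{algorithm} lies the following structure theorem. A \emph{blow-up} of a digraph $H$ is obtained by replacing each vertex $a$ by a non-empty independent set $U_a$, and each edge $ab$ by all edges from $U_a$ to $U_b$.

\begin{theorem}\label{structure}
For every $k\ge4$ there exists an integer $C=C(k)$ such that the following holds. Suppose $D$ is a strongly connected $k$-quasi-transitive digraph with a Hamilton path. Then $D$ is semicomplete, or $D$ is semicomplete bipartite, or $D$ is a blow-up of a digraph on at most $C$ vertices.
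\end{theorem}

The third outcome includes more than blow-ups of cycles, and within it a $1$-factor does not always guarantee a Hamilton cycle (see Section~\ref{prelims}). The known results for large diameter start from a long shortest path, along which the directions of many edges are forced. In general there is no such path. We replace it by a configuration which we call a \emph{chain}. Any subfamily of a chain is again a chain, so Ramsey's theorem can be applied repeatedly without destroying the paths that we need.

The paper is arranged as follows. Section~\ref{notation} fixes notation, and Section~\ref{prelims} contains examples and preliminary results. Chains are introduced in Section~\ref{chains}, after which Section~\ref{overview} outlines the argument. Its two cases are treated in Sections~\ref{thin} and~\ref{nothin}. Theorems~\ref{algorithm} and~\ref{structure} are deduced in Section~\ref{proofs}, and we end with a remark on the hypotheses.

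\section{Notation}\label{notation}

Throughout, $k\ge4$ is a fixed integer. Digraphs have no loops or parallel edges, but may have cycles of length two. We write $x\to y$, and say that $x$ \emph{dominates} $y$, if $xy$ is an edge. Two vertices are \emph{adjacent} if one dominates the other. For vertex sets $A,B$ we write $A\dom B$ if every vertex of $A$ dominates every vertex of $B$, omitting the braces around singletons. The subdigraph of $D$ induced by $A$ is $D[A]$.

Paths and cycles are directed and have no repeated vertices. Their \emph{length} is their number of edges, and a \emph{$k$-path} is a path of length $k$. A \emph{geodesic} is a shortest path from its first vertex to its last. A \emph{$1$-factor} is a spanning union of disjoint cycles. We abbreviate `strongly connected' to \emph{strong}.

A digraph is \emph{semicomplete} if any two vertices are adjacent. It is \emph{semicomplete bipartite} if it is bipartite and any two vertices in different parts are adjacent. Two vertices are \emph{twins} if they have the same outneighbourhood and the same inneighbourhood. Twins are never adjacent, so a digraph with $h$ classes of twins is a blow-up of a digraph on $h$ vertices.

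The property of being $k$-quasi-transitive is inherited by induced subdigraphs. It is also preserved by reversing all edges, and we refer to this symmetry as \emph{reversal}.

\section{Preliminaries}\label{prelims}

We begin with three examples of the last outcome of Theorem~\ref{structure}. The simplest is a blow-up of a cycle whose length divides $k-1$ or $k+1$.

Next, take a blow-up of a cycle of length $k-1$, with classes $U_a$ indexed by the residues modulo $k-1$. Split $U_0$ into two non-empty sets $U'$ and $U''$, and add an independent set $M$ with $U'\dom M\dom U''$. A $k$-path contains at most one vertex of $M$. If this vertex is one of its ends, then the other end lies in $U_0$. All other $k$-paths have their ends in consecutive classes. So this digraph is $k$-quasi-transitive, and it is Hamiltonian for suitable sizes of the sets.

Finally, suppose that $k\equiv2\pmod 3$. Take a blow-up of a cycle of length three with classes of sizes $m+2,m,m$, and add a cycle of length two inside the first class. A path uses at most one of the two new edges, so the ends of every $k$-path lie in different classes. Hence this digraph is $k$-quasi-transitive. It is strong and has both a Hamilton path and a $1$-factor. But it is not Hamiltonian, as a Hamilton cycle would need both new edges.

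Our algorithm uses the following classical results. Part~(i) is due to R\'edei and Camion, and part~(ii) to Gutin and to H\"aggkvist and Manoussakis (see~\cite{BG}).

\begin{prop}\label{classical}$ $
\begin{itemize}
\item[(i)] Every semicomplete digraph has a Hamilton path. If it is strong and has at least two vertices, then it has a Hamilton cycle.
\item[(ii)] A semicomplete bipartite digraph has a Hamilton cycle if and only if it is strong and has a $1$-factor. It has a Hamilton path if and only if its vertex set can be partitioned into one path and some cycles (possibly none). Both conditions can be tested in time $O(n^{5/2})$ by bipartite matching.
\end{itemize}
\end{prop}

The next lemma is essentially the observation on distances from~\cite{HG}. We include the proof, since we also apply it to paths which are not geodesics.

\begin{lemma}\label{back}
Let $p_0\dots p_t$ be a path in a $k$-quasi-transitive digraph, where $t\ge k$ and $t\equiv k\pmod2$. Suppose there is no edge $p_ip_j$ with $j-i\ge k$ and $j-i\equiv k\pmod 2$. Then $p_t\to p_0$.
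\end{lemma}

\begin{proof}
It suffices to show that $p_0$ and $p_t$ are adjacent, and we use induction on $t$. The case $t=k$ is the definition. If $t\ge k+2$, then $p_t\to p_2$ and $p_k\to p_0$ by induction. So $p_tp_2p_3\dots p_kp_0$ is a $k$-path.
\end{proof}

\begin{lemma}\label{odd}
If $k$ is odd, then every strong $k$-quasi-transitive digraph which is not bipartite has an odd cycle of length at most $k$.
\end{lemma}

\begin{proof}
A strong digraph which is not bipartite has an odd cycle. Let $x_0\dots x_{\ell-1}x_0$ be a shortest one, and suppose that $\ell\ge k+2$. The path $x_2\dots x_{\ell-1}x_0$ satisfies the hypothesis of Lemma~\ref{back}, since an edge of the forbidden kind would give a shorter odd cycle. Hence $x_0\to x_2$, and in the same way $x_2\to x_4$. These two edges yield an odd cycle of length $\ell-2$, a contradiction.
\end{proof}

\section{Chains}\label{chains}

A \emph{chain} of \emph{width} $c$ and \emph{length} $m$ is a sequence of disjoint paths $x^i_1\dots x^i_c$, for $1\le i\le m$, such that
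\[
x^i_c\to x^j_1\qquad\text{whenever } i<j.
\]
The paths are the \emph{blocks} of the chain, and the displayed edges are its \emph{jumps}. The sets $X_a=\{x^i_a:1\le i\le m\}$ are its \emph{columns}. Subscripts of columns and of their vertices are read modulo $c$. Any subsequence of the blocks forms a \emph{subchain}, for which we reuse the same notation. A path \emph{along the chain} is one consisting of jumps and edges of blocks. If it starts in $X_a$ and has length $\ell$, then it ends in $X_{a+\ell}$.

A chain is \emph{thin} if its width is at most two. A chain of width one is a transitive tournament. Note that reversal turns a chain into a chain.

To avoid a cascade of Ramsey numbers we argue asymptotically. Each of our two main lemmas is proved by contradiction, starting from an infinite sequence of counterexamples whose general member is denoted by $D$. A set or chain chosen in each member is \emph{large} if its size or length tends to infinity along the sequence, and \emph{bounded} if its size or length is bounded. We pass to subsequences without comment, so every such object can be taken to be either large or bounded. The auxiliary lemmas which use these words are to be read in the same way.

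Let $W$ be a set of vertices. A chain is \emph{homogeneous over $W$} if it is disjoint from $W$ and the following hold.
\begin{itemize}
\item For $i\ne j$, whether $x^i_a\to x^j_b$ depends only on $a$, on $b$, and on which of $i,j$ is the larger.
\item For $w\in W$, whether $w\to x^i_a$ depends only on $w$ and $a$. The same is true of whether $x^i_a\to w$.
\end{itemize}
If $W=\emptyset$ we just call the chain \emph{homogeneous}. By Ramsey's theorem, a large chain of bounded width has a large subchain which is homogeneous over any given bounded set $W$. In that situation, we say that $w\in W$ is \emph{adjacent to} the column $X_a$ if $w\dom X_a$ or $X_a\dom w$. We call $w$ \emph{attached} if it is adjacent to some column. These properties persist in subchains.

\begin{lemma}\label{transfer}
Suppose that a $k$-quasi-transitive digraph $D$ has a large chain which is homogeneous over $W$. Suppose that $D[W]$ contains a path of length $\ell$ from $v$ to $w$, where $0\le\ell\le k-1$.
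\begin{itemize}
\item[(i)] If $w\dom X_b$, then $v$ is adjacent to $X_{b+k-1-\ell}$.
\item[(ii)] If $X_a\dom v$, then $w$ is adjacent to $X_{a-(k-1-\ell)}$.
\item[(iii)] If $X_a\dom v$, $w\dom X_b$ and $0\le s\le k-2-\ell$, then $x^i_{a-s}$ and $x^j_{b+k-2-\ell-s}$ are adjacent for all $i\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), extend the given path to a $k$-path by entering $X_b$ and continuing along the chain. Part (ii) follows by reversal. For (iii), precede the given path by a path of length $s$ along the chain which ends in $X_a$. Follow it by a path of length $k-2-\ell-s$ along the chain which starts in $X_b$. We can take these two paths from disjoint intervals of blocks, in either order. So the assertion holds for some $i<j$ and for some $i>j$, and then for all $i\ne j$ by homogeneity.
\end{proof}

We record three sources of thin chains.

\begin{lemma}\label{sources}
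Let $D$ be $k$-quasi-transitive.
\begin{itemize}
\item[(i)] If an induced subdigraph of $D$ has a geodesic of length $(2m-1)k$, then $D$ has a chain of width two and length $m$.
\item[(ii)] If two vertices in the same column of a large homogeneous chain are adjacent, then $D$ has a large chain of width one.
\item[(iii)] If $x^j_{a+1}\to x^i_a$ in a large homogeneous chain of width $c$, where $i\ne j$ and $1\le a<c$, then $D$ has a large chain of width two.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), let $p_0p_1\dots$ be the geodesic. By Lemma~\ref{back}, the edges $p_{(2i+1)k}p_{2ik}$, for $i=m-1,\dots,0$, are the blocks of a chain. In (ii) take the vertices of the column as blocks, and in (iii) take the edges $x^i_ax^i_{a+1}$. By homogeneity, these form a chain in either the given order or the opposite one.
\end{proof}

\section{Overview of the proof}\label{overview}

We distinguish two cases, according to whether $D$ has a long thin chain.

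Suppose first that it does. Then any given vertex can be attached to a subchain. If one of two vertices dominates a column and the other is dominated by a column, then they are joined by a $k$-path through the chain, subject only to parity. If both dominate a column, we follow a shortest path from the chain to the nearer of the two. The other vertex is then forced to dominate every $(k-1)$-th vertex on this path until the end is reached. In this way we find that $D$ is semicomplete or semicomplete bipartite.

Suppose next that there is no long thin chain. Then all geodesics are short. Using the Hamilton path, we show that any large set of vertices contains the last column of a large chain of bounded width. If the width is minimal, then it divides $k-1$ or $k+1$. Strong connectivity then turns the chain into a blow-up of a cycle. Such a blow-up forces so many adjacencies that a large number of distinct neighbourhoods would produce a long thin chain.

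\section{Structure I: Digraphs with a long thin chain}\label{thin}

We first show that any vertex can be attached.

\begin{lemma}\label{attach}
Suppose that a $k$-quasi-transitive digraph has a large thin chain, and that $v$ is a vertex from which every vertex of the chain can be reached. Then $v$ is attached to some large subchain which is homogeneous over $\{v\}$.
\end{lemma}

\begin{proof}
Discard the block containing $v$, if there is one. Divide the other blocks into three large intervals, which we call early, middle and late. If a vertex $w$ has neighbours in a large number of blocks, then Ramsey's theorem gives a large subchain to which $w$ is attached. This subchain can be taken homogeneous over any given bounded set containing $w$. We also use the following observation.
\begin{itemize}
\item[($*$)] If $w$ lies outside the middle blocks and has a neighbour $u$ in a middle block, then $w$ has neighbours in a large number of blocks.
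\end{itemize}
Indeed, if $w\to u$, continue from $u$ for $k-1$ steps along the chain, avoiding $w$. As the chain is thin, this path leaves the block of $u$. So it can be made to end in any late block, with boundedly many exceptions. If $u\to w$, argue in the same way with the early blocks.

Let $p_0\dots p_t$ be a shortest path from $v=p_0$ to the union of the middle blocks. Suppose that $t\le k$. Extend this path along the chain to a $k$-path, using the block of $p_t$ and late blocks. Either the extension stays in the block of $p_t$, and ($*$) applies to $v$, or it can be made to end in a large number of different blocks. In both cases we are done. If $t>k$ and $t\equiv k\pmod 2$, then $p_t\to v$ by Lemma~\ref{back}, and again ($*$) applies.

In the remaining case, Lemma~\ref{back} gives $p_t\to p_1$ and $p_k\to p_0$. By ($*$), we can pass to a large subchain which is homogeneous over $\{p_0,\dots,p_k\}$ and to which $p_1$ is attached. We now apply Lemma~\ref{transfer}(i) and (ii). If $p_1$ dominates a column, then $v$ is attached. Otherwise a column dominates $p_1$, and the path $p_1\dots p_{k-1}$ shows that $p_{k-1}$ is attached. If $p_{k-1}$ dominates a column, then the path $p_0\dots p_{k-1}$ shows that $v$ is attached. If a column dominates $p_{k-1}$, then the path $p_{k-1}p_kp_0$ does so.
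\end{proof}

The next lemma carries adjacency along a path of arbitrary length.

\begin{lemma}\label{climb}
Suppose that a $k$-quasi-transitive digraph has a large chain of width $c$, where $c$ divides $k-1$. Let $p_0\dots p_t$ be a path with $X_c\dom p_0$, and let $v$ be a vertex outside this path. Suppose that $v\dom X_{t+1}$, and that none of $p_0,\dots,p_{t-2}$ dominates $v$. Then $v$ and $p_t$ are adjacent.
\end{lemma}

\begin{proof}
Choose a path $p_{-k+1}\dots p_{-1}$ along the chain which ends in $X_c$ and avoids $v$ and the first $k$ vertices of $p_0\dots p_t$. Then $p_j\in X_{j+1}$ for negative $j$. So $v\to p_j$ for the negative index $j$ with $j\equiv t\pmod{k-1}$.

Whenever $v\to p_j$ and $j+k-1\le t$, the $k$-path $vp_j\dots p_{j+k-1}$ shows that $v$ and $p_{j+k-1}$ are adjacent. If $j+k-1\le t-2$, then our hypothesis gives $v\to p_{j+k-1}$. Since $k-1\ge2$, we can repeat this step until we reach $p_t$.
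\end{proof}

We will always obtain $p_0$ in the same way: we take the first vertex of the last block, and then delete that block from the chain. We call this vertex the \emph{tip}. If the digraph is bipartite and $c=2$, then the two columns lie in different parts, and the tip lies in the same part as $X_1$. So in this case
\begin{equation}\label{parity}
p_t\text{ lies in the same part as }X_{t+1}.
\end{equation}

We can now prove the main result of this section. The \emph{sides} of a semicomplete bipartite digraph are its two parts. A semicomplete digraph has just one side, namely its vertex set.

\begin{lemma}\label{thinlemma}
There exists an integer $m=m(k)$ such that the following holds. Suppose that $S$ is a strong component of a $k$-quasi-transitive digraph $D$, and that $D[S]$ has a thin chain of length $m$.
\begin{itemize}
\item[(i)] Either $D[S]$ is semicomplete, or $k$ is odd and $D[S]$ is semicomplete bipartite.
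\item[(ii)] If a vertex $v\notin S$ has an outneighbour in some side of $D[S]$, then $v$ dominates that entire side. The same is true after reversal.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may assume that $S=V(D)$. Consider a sequence of counterexamples with large thin chains. If there is a large chain of width one, we work with it and put $c=1$. Otherwise we work with a large homogeneous chain of width $c=2$. In the latter case $k$ is odd, as otherwise a $k$-path along the chain and Lemma~\ref{sources}(ii) would give a large chain of width one. So $c$ divides $k-1$ in both cases.

\medskip\noindent
\textbf{Claim.} \emph{If $c=2$, then $D$ is bipartite.}

\smallskip\noindent
Suppose not. By Lemma~\ref{odd} there is an odd cycle of length at most $k$; let $W$ be its vertex set. Applying Lemma~\ref{attach} to each vertex of $W$ in turn, we may assume that the chain is homogeneous over $W$ and that every vertex of $W$ is attached. Since $|W|\ge3$, we may assume by reversal that $w\dom X_a$ and $w'\dom X_b$ for some distinct $w,w'\in W$ and some $a,b$.

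Let $\ell$ be the distance from $w$ to $w'$ along the cycle. By Lemma~\ref{transfer}(i), $w$ is adjacent to $X_{b+\ell}$ and $w'$ is adjacent to $X_{a+\ell+1}$. If $a\not\equiv b+\ell\pmod2$, then $w$ is adjacent to both columns, and otherwise $w'$ is. Thus some vertex $u$ dominates one column and is adjacent to the other. If the other column dominated $u$, then Lemma~\ref{transfer}(iii), with $\ell=s=0$, would give adjacent vertices in that column. This is impossible by Lemma~\ref{sources}(ii). Hence $u$ dominates both columns.

A large semicomplete digraph contains a large transitive tournament. So there is a constant $M$ such that $D$ has no $M$ pairwise adjacent vertices. Let $p_0\dots p_t$ be a geodesic from the tip $p_0$ to $u=p_t$. Pass to a large subchain which is homogeneous over $W'=\{p_j:j\ge t-2M\}$.

We show by downward induction that each $p_j\in W'$ dominates both columns. Suppose that $p_{j+1}$ does. By Lemma~\ref{transfer}(i), $p_j$ is adjacent to both columns. If $X_a\dom p_j$ for some $a$, apply Lemma~\ref{transfer}(iii) to the path $p_jp_{j+1}$, with $s=0$ and $b=a$. Since $k-3$ is even, we obtain adjacent vertices in $X_a$, which is impossible. So $p_j$ dominates both columns and is dominated by neither.

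As $X_2\dom p_0$ and $p_0\ne u$, it follows that $p_0\notin W'$, and so $t>2M$. Now let $p_j\in W'$ and $i\le j-2$. None of $p_0,\dots,p_i$ dominates $p_j$, because our path is a geodesic. Hence $p_j$ and $p_i$ are adjacent by Lemma~\ref{climb}. Thus $p_t,p_{t-2},\dots,p_{t-2M}$ are pairwise adjacent, contrary to the choice of $M$. This proves the claim.

\medskip
Since $D$ is a counterexample, it has two non-adjacent vertices $v,z$, which lie in different parts if $c=2$. By Lemma~\ref{attach} we may assume that the chain is homogeneous over $\{v,z\}$ and that both vertices are attached. If $c=2$, then they are adjacent to different columns.

Suppose that one of $v,z$ dominates a column and the other is dominated by a column. Then a path of length $k-2$ along the chain extends to a $k$-path joining them, a contradiction. So by reversal we may assume that each of them dominates a column.

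Let $p_0\dots p_t$ be a shortest path from the tip to $\{v,z\}$, where $p_t=z$, say. Then $v$ is not on this path, and none of $p_0,\dots,p_{t-2}$ dominates $v$. Also $v\dom X_{t+1}$; this is trivial for $c=1$ and follows from~\eqref{parity} for $c=2$. By Lemma~\ref{climb}, $v$ and $z$ are adjacent. This contradiction proves (i).

For (ii), again consider a sequence of counterexamples with large thin chains. Let $A$ be a side containing an outneighbour of $v$, and let $z\in A$. Note that no vertex of $S$ dominates $v$. If $D[S]$ is semicomplete, take a large chain of width $c=1$ in it. Otherwise $k$ is odd and the given chain has width $c=2$. In this case, restrict to $D[S\cup\{v\}]$ and delete all edges from $v$ to $S\sm A$. The resulting digraph is bipartite. It is still $k$-quasi-transitive, since the ends of any $k$-path in it lie in different parts.

In both cases, Lemma~\ref{attach} allows us to assume that $v$ dominates a column, and this column lies in $A$. Take a path $p_0\dots p_t$ in $D[S]$ from the tip to $z$. Then $v\dom X_{t+1}$, using~\eqref{parity} if $c=2$. So $v\to z$ by Lemma~\ref{climb}. As $z$ was arbitrary, this is a contradiction.
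\end{proof}

\section{Structure II: Digraphs without a long thin chain}\label{nothin}

Our aim in this section is to prove the following.

\begin{lemma}\label{twins}
For every $m$ there exists an integer $C=C(k,m)$ such that the following holds. Suppose $D$ is a strong $k$-quasi-transitive digraph which has a Hamilton path but no thin chain of length $m$. Then $D$ has at most $C$ classes of twins.
\end{lemma}

For the whole section we fix $m$ and a sequence of digraphs $D$ satisfying these hypotheses. Thus $D$ has no large thin chain. By Lemma~\ref{sources}(i), there is a constant $K$ such that every geodesic in every induced subdigraph of $D$ has length at most $K$.

\subsection{Finding a blow-up of a cycle}

The main step is to show that a blow-up of a cycle can be found with one class inside any prescribed large set.

\begin{lemma}\label{blowup}
Let $Z$ be a large set of vertices. Then there is an integer $c\ge3$ dividing $k-1$ or $k+1$, and there are large disjoint sets $U_a$ indexed by the residues modulo $c$, such that $U_0\subseteq Z$ and $U_a\dom U_{a+1}$ for all $a$.
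\end{lemma}

\begin{proof}
Call a chain \emph{rooted} if its last column lies in $Z$. Call it \emph{closed} if the last vertex of each block dominates the first vertex of every other block.

\medskip\noindent
\textbf{Step 1.} \emph{Up to reversal, $D$ has a large rooted chain of bounded width.}

\smallskip\noindent
Let $P=v_1\dots v_n$ be a Hamilton path. We first show that if $a<b\le n-K-k$, then $v_a$ is adjacent to $v_{b+s}$ for some $0\le s\le K+k$. Suppose not. Let $R_s$ be a geodesic from $v_a$ to $v_{b+s}$ in $D[\{v_a,\dots,v_{b+s}\}]$, and let $\delta_s$ be its length.

Consider any $s\le K$. We have $\delta_s>k$, as otherwise we could extend $R_s$ along $P$ to a $k$-path. Also $\delta_s\not\equiv k\pmod2$ by Lemma~\ref{back}. Now apply Lemma~\ref{back} to the path $R_sv_{b+s+1}$, whose ends are not adjacent. We obtain an edge which goes forward by at least $k$ steps on this path. Since $R_s$ is a geodesic, the edge ends in $v_{b+s+1}$. Hence $\delta_{s+1}\le\delta_s+2-k<\delta_s$. This cannot hold for all $s\le K$, because $\delta_0\le K$.

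Write $z^{+s}$ for the vertex $s$ steps after $z$ on $P$. Choose a large sequence $z_1,z_2,\dots$ in $Z$, in the order of $P$, with each term more than $K+k$ steps before the next term and before the end of $P$. By the above and Ramsey's theorem, we may assume that for some fixed $s\le K+k$ one of the following holds.
\begin{itemize}
\item We have $z_i\to z_j^{+s}$ for all $i<j$. Take as the $j$th block a geodesic from $z_{2j-1}^{+s}$ to $z_{2j}$, in the subdigraph induced by the segment of $P$ between these two vertices.
\item We have $z_j^{+s}\to z_i$ for all $i<j$. Reverse all edges, and take as the $j$th block the reversed segment of $P$ from $z_j^{+s}$ to $z_j$.
\end{itemize}
In either case the blocks have bounded length. A large number of them have equal length, and these form a rooted chain. This completes Step~1.

\medskip
The statement of the lemma is invariant under reversal, so we may assume that $D$ itself has such a chain. Choose a large rooted chain whose width $c$ is as small as possible (over all subsequences), and make it homogeneous. As there is no large thin chain, $c\ge3$.

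\medskip\noindent
\textbf{Step 2.} \emph{$D$ has a large closed rooted chain of width $c$, and $k\equiv\pm1\pmod c$.}

\smallskip\noindent
We claim the following.
\begin{itemize}
\item[($\dagger$)] Suppose that $x^i_c$ and $x^j_r$ are adjacent for $i<j$, where $1\le r\le c$. Then either $r=1$, or $r=c-1$ and there is a large closed rooted chain of width $c$.
\end{itemize}
If $x^i_c\to x^j_r$ for $i<j$, then the paths $x^i_r\dots x^i_c$ form a rooted chain, and so $r=1$ by minimality. Suppose instead that $x^j_r\to x^i_c$ for $i<j$. Then $r\ne c$ by Lemma~\ref{sources}(ii). Pair the indices $i$ in the first half of the chain with the indices $j$ in the second half, and for each pair form the path $x^j_1\dots x^j_rx^i_c$. These paths form a closed rooted chain of width $r+1$. So $r=c-1$ by minimality, which proves ($\dagger$).

A $k$-path along the chain starting at $x^i_c$ ends in $X_k$, in a later block. So ($\dagger$) shows that $k\equiv\pm1\pmod c$, and that we are done if $k\equiv-1\pmod c$. We may therefore assume that $c$ divides $k-1$.

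Let $R$ be a geodesic from the first vertex of the last block to the last vertex of the first block. It has length at most $K$, so we can pass to a large subchain which is homogeneous over $V(R)$. Now the first vertex of $R$ is dominated by $X_c$, and its last vertex dominates $X_1$. Let $w_0\dots w_\ell$ be a shortest subpath of $R$ such that $X_a\dom w_0$ and $w_\ell\dom X_b$ for some $a,b$. If $\ell\ge2$, then $w_1$ is attached by Lemma~\ref{transfer}(ii), and this contradicts the minimality of $\ell$. So $\ell\le1$.

Put $\delta=b-a+k-2-\ell$. By Lemma~\ref{transfer}(iii), the vertices $x^i_e$ and $x^j_{e+\delta}$ are adjacent for all $i\ne j$, for each of $k-1-\ell$ consecutive values of $e$. Since $k-1-\ell\ge c-1$, these values miss at most one residue modulo $c$. Also $\delta\not\equiv0\pmod c$ by Lemma~\ref{sources}(ii). So we can take $e\equiv0$ or $e\equiv-\delta$. Either way, there is an $r$ such that $x^i_c$ and $x^j_r$ are adjacent for all $i\ne j$.

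By ($\dagger$) we may assume that $r=1$. If $x^j_1\to x^i_c$ for $j<i$, then the edges $x^{2j}_1x^{2j+1}_c$ are the blocks of a large thin chain, which is impossible. So $x^i_c\to x^j_1$ for $j<i$, and our chain is closed. This completes Step~2.

\medskip\noindent
\textbf{Step 3.} \emph{Constructing the sets $U_a$.}

\smallskip\noindent
Take a large homogeneous closed rooted chain of width $c$, and let $1\le a<c$. If $k\equiv1\pmod c$, then a $k$-path along the chain starting in $X_a$ ends in $X_{a+1}$. If $k\equiv-1\pmod c$, then one starting in $X_{a+1}$ ends in $X_a$. In both cases the path contains a jump. Since the chain is closed, we may visit its blocks in any order. Therefore $x^i_a$ and $x^j_{a+1}$ are adjacent for all $i\ne j$, and Lemma~\ref{sources}(iii) gives $x^i_a\to x^j_{a+1}$. This also holds for $a=c$, because the chain is closed.

Choose large disjoint sets of indices $I_1,\dots,I_c$, and let $U_a=\{x^i_a:i\in I_a\}$. These sets are as required, with $U_0=U_c$.
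\end{proof}

\subsection{Bounding the number of neighbourhoods}

We now derive Lemma~\ref{twins}. The first part of the argument extracts one of the unavoidable patterns in a matrix with many distinct rows (see Ding, Oporowski, Oxley and Vertigan~\cite{DOOV}). We need only a weak form of their result, which we prove directly.

\begin{proof}[Proof of Lemma~\ref{twins}]
By reversal, it suffices to show that the number of distinct outneighbourhoods in $D$ is bounded. Suppose that $A_1$ is a large set of vertices with distinct outneighbourhoods. Given $A_j$ with $|A_j|\ge2$, choose a vertex $z_j$ which is dominated by some but not all vertices of $A_j$. This splits $A_j$ into two parts. Let $A_{j+1}$ be a part of size at least $|A_j|/2$, and choose $y_j$ in the other part.

We obtain a large sequence of pairs $(y_j,z_j)$ in which the $y_j$ are distinct and the $z_j$ are distinct. By passing to a subsequence, we may assume that one of the following holds.
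\begin{itemize}
\item[(a)] For every $j$ we have $y_j\to z_j$, but $y_i\not\to z_j$ for all $i>j$.
\item[(b)] For every $j$ we have $y_j\not\to z_j$, but $y_i\to z_j$ for all $i>j$.
\end{itemize}
We may also assume that $y_i\ne z_j$ for all $i,j$. For $i\ne j$ this can be arranged greedily. Equality with $i=j$ is possible only in (b), and if it held for a large number of indices we would have a large transitive tournament.

Apply Lemma~\ref{blowup} to the set of all $z_j$. Choose a large set $J$ of indices $j$ with $z_j\in U_0$, such that $|J|\le|U_a|/2$ for all $a$. Delete the vertices $y_j$ with $j\in J$ from the sets $U_a$. These sets remain large, and $U_0$ is unaffected. After removing the least element of $J$, every $y_j$ with $j\in J$ has an outneighbour in $U_0$.

Observe that any two distinct vertices $u\in U_a$ and $u'\in U_{a+\ell}$, where $1\le\ell\le k$, are joined by a path of length $\ell$ from $u$ to $u'$ within the blow-up. This path can avoid any bounded set of other vertices. In particular, for $j\in J$ we have the following.
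\begin{itemize}
\item[($\ddagger$)] If $y_j$ has an outneighbour in $U_a$, then $y_j$ is adjacent to every vertex of $U_{a+k-1}$.
\end{itemize}

\medskip\noindent
\textbf{Claim.} \emph{There is a large set $J'\subseteq J$ such that $y_i$ and $z_j$ are adjacent for all $i,j\in J'$.}

\smallskip\noindent
If $c$ divides $k-1$, this is immediate from ($\ddagger$). So suppose that $c$ divides $k+1$, in which case $U_{a+k-1}=U_{a-2}$. For $j\in J$, let $t_j$ be the least positive integer $t$ such that $2t\equiv0\pmod c$ or some vertex of $U_{-2t}$ dominates $y_j$. As $t_j\le c$, we may assume that $t_j=t$ for all $j\in J$. By repeated use of ($\ddagger$), each $y_j$ has outneighbours in all of $U_0,U_{-2},\dots,U_{-2t+2}$, and is adjacent to every vertex of $U_{-2t}$.

If $2t\equiv0\pmod c$ we are done. Otherwise the sets $U_0,U_{-2},\dots,U_{-2t}$ are distinct, and each $y_j$ has an inneighbour in $U_{-2t}$. If $t=1$, then from any vertex of $U_0$ there is a path of length $k-1$ in the blow-up to an inneighbour of $y_j$. So again $y_j$ is adjacent to all of $U_0$.

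Finally, suppose that $t\ge2$. Let $J'$ be $J$ without its greatest element, and let $i,j\in J'$. By (a) or (b), there is an $h\in J$ with $y_h\to z_j$. Let $u\in U_{-2t+4}$ be an outneighbour of $y_i$, and let $u'\in U_{-2t}$ be an inneighbour of $y_h$. We may assume that $h\ne i$ and $u\ne z_j$, since otherwise $y_i\to z_j$. As $k-3\equiv-4\pmod c$ and $k-3\ge1$, the blow-up contains a path $Q$ of length $k-3$ from $u$ to $u'$ which avoids $z_j$. Then $y_iQy_hz_j$ is a $k$-path. This proves the claim.

\medskip
Now restrict to indices in $J'$. In case (a), the claim gives $z_j\to y_i$ for all $i>j$. So the edges $y_jz_j$ are the blocks of a large thin chain. In case (b), it gives $z_j\to y_j$ for all $j$. So the edges $z_jy_j$, in decreasing order of $j$, are the blocks of a large thin chain. Both outcomes contradict our assumption on $D$.
\end{proof}

\section{Proof of Theorems~\ref{algorithm} and~\ref{structure}}\label{proofs}

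Let $m$ be given by Lemma~\ref{thinlemma}, and let $C=C(k,m)$ be given by Lemma~\ref{twins}.

\begin{proof}[Proof of Theorem~\ref{structure}]
If $D$ has a thin chain of length $m$, apply Lemma~\ref{thinlemma}(i). Otherwise $D$ has at most $C$ classes of twins by Lemma~\ref{twins}, and so it is a blow-up of a digraph on at most $C$ vertices.
\end{proof}

For the algorithm we have to deal with blow-ups of small digraphs. We use the standard method for tours with many visits to few cities (see Cosmadakis and Papadimitriou~\cite{CP}).

\begin{lemma}\label{fewtypes}
Fix $h$. Given a digraph on $n$ vertices with at most $h$ classes of twins, in time $O(n^2)$ we can decide whether it is Hamiltonian, and list all pairs $(u,v)$ for which it has a Hamilton path from $u$ to $v$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. Find the classes of twins by sorting the rows and columns of the adjacency matrix. This represents the digraph as a blow-up of some $H$, with classes of sizes $n_a$ for $a\in V(H)$. Hamilton cycles correspond to closed walks in $H$ which visit each $a$ exactly $n_a$ times. By Euler's theorem, such a walk exists if and only if the edges of some connected spanning subdigraph of $H$ can be given positive integer weights, so that the total weight entering $a$ and the total weight leaving $a$ both equal $n_a$ for every $a$. There are boundedly many subdigraphs, and each of them gives a flow problem on a network of bounded size.

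For distinct $u,v$, the existence of a Hamilton path from $u$ to $v$ depends only on the classes of $u$ and $v$. To test it, add a new vertex $w$ with just the edges $vw$ and $wu$, and ask for a Hamilton cycle. The new digraph has at most $h+3$ classes of twins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
Let $D$ be the input, and consider Hamilton cycles first. If $D$ is not strong, it is not Hamiltonian. If it has at most $C$ classes of twins, use Lemma~\ref{fewtypes}. If it is semicomplete or semicomplete bipartite, use Proposition~\ref{classical}. In all other cases $D$ is not Hamiltonian, by Theorem~\ref{structure}.

For Hamilton paths, list the strong components as $S_1,\dots,S_r$ so that no edge goes to an earlier component. A Hamilton path of $D$ consists of Hamilton paths of $D[S_1],\dots,D[S_r]$, each joined by an edge to the next. For each component $S$ we compute a set of \emph{admissible} pairs in $S\times S$, as follows.

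If $D[S]$ has at most $C$ classes of twins, then $(u,v)$ is admissible if $D[S]$ has a Hamilton path from $u$ to $v$. These pairs are found by Lemma~\ref{fewtypes}.

Suppose that $D[S]$ has more than $C$ classes of twins. If it is neither semicomplete nor semicomplete bipartite, then it has no Hamilton path by Theorem~\ref{structure}, and we answer no. Otherwise, $(u,v)$ is admissible if $D[S]$ has a Hamilton path from the side containing $u$ to the side containing $v$. In the semicomplete case all pairs are admissible. In the bipartite case, the side in which a Hamilton path ends is determined by the side $A$ in which it starts. To test whether one starts in $A$, add to the other side a new vertex which dominates $A$ and has no inneighbours, and apply Proposition~\ref{classical}(ii). If no pair is admissible, we answer no. If some pair is admissible, then $D[S]$ has a thin chain of length $m$ by Lemma~\ref{twins}, and so Lemma~\ref{thinlemma}(ii) applies to $S$.

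We claim that $D$ has a Hamilton path if and only if there are admissible pairs $(u_i,v_i)\in S_i\times S_i$ with $v_i\to u_{i+1}$ for all $i<r$. Necessity is clear. Conversely, given such pairs, consider the components with more than $C$ classes of twins one at a time. In each of them, replace $u_i$ and $v_i$ by the ends of an actual Hamilton path running between the same sides. By Lemma~\ref{thinlemma}(ii), this preserves the edges to the neighbouring components. Afterwards the Hamilton paths of the components can be concatenated.

The existence of such pairs can be decided in time $O(n^2)$, by computing for $i=1,\dots,r$ in turn the set of possible vertices $v_i$. So the total running time is $O(n^2+\sum_i|S_i|^{5/2})=O(n^{5/2})$.
\end{proof}

\section{A concluding remark}

Theorem~\ref{structure} does not extend to $k=2$. To see this, take three disjoint sets $A,B,E$, each inducing a large matching of the same size, with $A\dom B\dom E\dom A$. This digraph is quasi-transitive and Hamiltonian, but it satisfies none of the three conclusions. Nor can the Hamilton path be omitted from the hypotheses: many triangles sharing a single vertex form a strong digraph with no path of length five, and this is a counterexample for every $k\ge5$.

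Our value of $C(k)$ comes from repeated applications of Ramsey's theorem, and we have not tried to estimate it. It would be interesting to describe the digraphs in the third outcome of Theorem~\ref{structure} explicitly. This should also show for which $k$ a $1$-factor guarantees a Hamilton cycle in all large strong $k$-quasi-transitive digraphs with a Hamilton path. The last example in Section~\ref{prelims} shows that it does not when $k\equiv2\pmod3$.

\begin{thebibliography}{99}

\bibitem{BJ} J.~Bang-Jensen, The structure of strong arc-locally semicomplete digraphs, \emph{Discrete Math.} \textbf{283} (2004), 1--6.

\bibitem{BG} J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd edition, Springer, 2009.

\bibitem{BH} J.~Bang-Jensen and J.~Huang, Quasi-transitive digraphs, \emph{J. Graph Theory} \textbf{20} (1995), 141--161.

\bibitem{Camion} P.~Camion, Chemins et circuits hamiltoniens des graphes complets, \emph{C. R. Acad. Sci. Paris} \textbf{249} (1959), 2151--2152.

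\bibitem{CP} S.~S.~Cosmadakis and C.~H.~Papadimitriou, The traveling salesman problem with many visits to few cities, \emph{SIAM J. Comput.} \textbf{13} (1984), 99--108.

\bibitem{DOOV} G.~Ding, B.~Oporowski, J.~Oxley and D.~Vertigan, Unavoidable minors of large $3$-connected binary matroids, \emph{J. Combin. Theory Ser. B} \textbf{66} (1996), 334--360.

\bibitem{GGU} H.~Galeana-S\'anchez, I.~A.~Goldfeder and I.~Urrutia, On the structure of strong $3$-quasi-transitive digraphs, \emph{Discrete Math.} \textbf{310} (2010), 2495--2498.

\bibitem{survey} H.~Galeana-S\'anchez and C.~Hern\'andez-Cruz, Quasi-transitive digraphs and their extensions, in \emph{Classes of Directed Graphs} (J.~Bang-Jensen and G.~Gutin, eds.), Springer, 2018.

\bibitem{Gutin84} G.~Gutin, A criterion for complete bipartite digraphs to be Hamiltonian (in Russian), \emph{Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk} (1984), no.~1.

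\bibitem{Gutin94} G.~Gutin, Polynomial algorithms for finding paths and cycles in quasi-transitive digraphs, \emph{Australas. J. Combin.} \textbf{10} (1994), 231--236.

\bibitem{HM} R.~H\"aggkvist and Y.~Manoussakis, Cycles and paths in bipartite tournaments with spanning configurations, \emph{Combinatorica} \textbf{9} (1989), 33--38.

\bibitem{HG} C.~Hern\'andez-Cruz and H.~Galeana-S\'anchez, $k$-kernels in $k$-transitive and $k$-quasi-transitive digraphs, \emph{Discrete Math.} \textbf{312} (2012), 2522--2530.

\bibitem{HMB} C.~Hern\'andez-Cruz and J.~J.~Montellano-Ballesteros, Some remarks on the structure of strong $k$-transitive digraphs, \emph{Discuss. Math. Graph Theory} \textbf{34} (2014), 651--671.

\bibitem{Wang} R.~Wang, Hamiltonian cycle problem in strong $k$-quasi-transitive digraphs with large diameter, \emph{Discuss. Math. Graph Theory} \textbf{41} (2021), 685--690.

\bibitem{WZ} R.~Wang and H.~Zhang, Hamiltonian paths in $k$-quasi-transitive digraphs, \emph{Discrete Math.} \textbf{339} (2016), 2094--2099.

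\bibitem{ZC} H.~Zhang and P.~Cheng, Hamiltonicity and cycle factors in $k$-quasi-transitive digraphs of large diameter, preprint (2026), arXiv:2611.06310.

\end{thebibliography}

\end{document}
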